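\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\lsm}{\lesssim}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Rigidity of solitary waves]{A short proof of the rigidity of solitary waves for the focusing mass-critical NLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhang showed that a global non-scattering $H^1_x$ solution of $iu_t+\Delta u=-|u|^{4/d}u$ with the mass of the ground state is a solitary wave, provided that $d\ge2$ and the data have a spherical or splitting-spherical symmetry. Starting from the same compactness theorem, we give a short proof which treats all dimensions $d\ge1$ at once and needs no symmetry. It uses neither modulation theory nor Littlewood--Paley theory. The main step is a small mass estimate in a half-space, applied to the pseudo-conformal transform of $(u,\nabla u)$.
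\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and main results}
This paper concerns the focusing mass-critical nonlinear Schr\"odinger equation
\begin{equation}\label{nls}
iu_t+\Delta u=-|u|^{\frac4d}u,\qquad u(0)=u_0,
\end{equation}
on $\R^d$, $d\ge1$. Throughout, $q=\frac{2(d+2)}d$. Translations, phase rotations, the time reversal $u\mapsto\bar u(-t,x)$, and the maps
\begin{align}
u(t,x)&\mapsto\lambda^{\frac d2}u(\lambda^2t,\lambda x),&&\lambda>0,\label{scaling}\\
u(t,x)&\mapsto e^{i(\xi\cdot x-|\xi|^2t)}u(t,x-2\xi t),&&\xi\in\R^d,\label{galilean}
\end{align}
take solutions to solutions and preserve the $L^2_x$ and $L^q_{t,x}$ norms. The mass, energy and momentum are
\[
M(u)=\int|u|^2\,dx,\qquad
E(u)=\int\Bigl(\frac{|\nabla u|^2}2-\frac{|u|^q}q\Bigr)dx,\qquad
P(u)=\im\int\bar u\,\nabla u\,dx.
\]

\begin{defn}[Solution]
For an interval $I$, let $X_{\rm loc}(I)$ be the space of functions which lie in $C(J;L^2_x)\cap L^q(J\times\R^d)$ for every compact $J\subset I$. A \emph{solution} on $I$ is a function $u\in X_{\rm loc}(I)$ which satisfies \eqref{nls} in Duhamel form. A solution on $[0,\infty)$ \emph{scatters forward} if $u\in L^q([0,\infty)\times\R^d)$. Backward scattering is defined in the same way.
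\end{defn}

We need the following parts of the standard Cauchy theory.

\begin{thm}[Local theory, \cite{cw,caz}]\label{T:local}
Each $u_0\in L^2_x$ generates a unique maximal solution, whose mass is conserved.

\noindent$\bullet$ If $f_n\to f$ in $L^2_x$, there is $\tau>0$ such that, for large $n$, the solution with data $f_n$ exists on $[-\tau,\tau]$ and has $L^q_{t,x}$ norm at most $1$ there.

\noindent$\bullet$ If $u_0\in H^1_x$, then $\nabla u\in X_{\rm loc}$ on the whole lifespan, and $E$ and $P$ are conserved.
\end{thm}

Let $Q$ be the ground state, the positive radial Schwartz solution of $\Delta Q-Q+Q^{1+4/d}=0$. The solitary wave $e^{it}Q$ is global and does not scatter. The \emph{solitary wave conjecture} asserts that, modulo the symmetries, no other solution of mass $M(Q)$ has these two properties. We prove it in the energy space.

\begin{thm}[Rigidity of the solitary wave]\label{main}
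Let $d\ge1$, $u_0\in H^1_x(\R^d)$ and $M(u_0)=M(Q)$. Suppose that the solution $u$ exists on $[0,\infty)$ and does not scatter forward. Then
\begin{equation}\label{soliton}
u(t,x)=e^{i\theta_0}e^{i(\xi_0\cdot x-|\xi_0|^2t)}e^{i\lambda_0^2t}\lambda_0^{\frac d2}\,Q\bigl(\lambda_0(x-x_0-2\xi_0t)\bigr)
\end{equation}
for some $\theta_0\in\R$, $\lambda_0>0$ and $x_0,\xi_0\in\R^d$.
\end{thm}

At $t=0$ the function \eqref{soliton} has center of mass $x_0$ and momentum $M(Q)\xi_0$. Both vanish if $u_0(-x)=u_0(x)$. Applying the theorem to $u$ and to its time reversal, we obtain the following.

\begin{cor}\label{C:even}
Let $u_0\in H^1_x(\R^d)$ be even, with $M(u_0)=M(Q)$, and suppose that $u$ is global. Then either $u\in L^q(\R\times\R^d)$, or $u(t,x)=e^{i\theta_0}e^{i\lambda_0^2t}\lambda_0^{d/2}Q(\lambda_0x)$ for some $\theta_0\in\R$ and $\lambda_0>0$.
\end{cor}

\begin{rem}
Corollary \ref{C:even} contains the main theorem of Li and Zhang \cite[Theorem 1.7]{lz}; the mass hypothesis and the time-dependent phase in that theorem are spelled out in \cite[Section 4]{lz}. Their data are radial when $d=2,3$, and radial in each factor of certain splittings $\R^{d_1}\times\R^{d-d_1}$ when $d\ge4$. All such data are even.
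\end{rem}

We review earlier work according to the size of the mass.

\medskip
\textbf{Case 1.} $M(u)<M(Q)$.
\medskip

Here $H^1_x$ solutions are global, by Weinstein's sharp Gagliardo--Nirenberg inequality. We use that inequality in the following form.

\begin{prop}[Variational characterization of $Q$, \cite{w,kwong}]\label{P:gn}
If $f\in H^1_x$ and $M(f)\le M(Q)$, then $E(f)\ge0$. If $M(f)=M(Q)$ and $E(f)=0$, then $f=e^{i\theta_0}\lambda_0^{d/2}Q(\lambda_0(\cdot-x_0))$ for some $\theta_0,\lambda_0,x_0$.
\end{prop}

Every $L^2_x$ solution in this range is global and scatters. This is due to Killip, Tao and Visan \cite{ktv} and Killip, Visan and Zhang \cite{kvz} for radial data with $d\ge2$, and to Dodson \cite{d15} for all data and all $d\ge1$.

\medskip
\textbf{Case 2.} $M(u)>M(Q)$.
\medskip

Here solutions may blow up in finite time. The results relevant to us concern strong $L^2_x$ convergence away from the blowup points. Merle and Rapha\"el \cite{mr} proved it for mass slightly above $M(Q)$, Kwak and Kwon \cite{kk} for radial solutions, and L.~Zhang \cite{zhang} for general $H^1_x$ solutions. Proposition \ref{P:half} below is a statement of this type.

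\medskip
\textbf{Case 3.} $M(u)=M(Q)$.
\medskip

Merle \cite{merle} identified the $H^1_x$ solutions which blow up in finite time as pseudo-conformal images of solitary waves. His theorem implies Theorem \ref{main} when $xu_0\in L^2_x$. Without this decay, the first result was that of Killip, Li, Visan and Zhang \cite{klvz}, for radial data and $d\ge4$. The extension in \cite{lz} combines a modulation analysis near $Q$ with frequency-localized decay estimates, proved separately for $d=2,3$, for $d=4$ and for $d\ge5$. Liu \cite{liu} has adapted the method of \cite{klvz} to nonradial solutions of the inhomogeneous NLS, where the nonlinearity carries a decaying coefficient.

Dodson \cite{d1,d2} classified all non-scattering $L^2_x$ solutions of mass $M(Q)$ for $1\le d\le15$. In those dimensions his result is stronger than Theorem \ref{main}. Its proof uses a sequential convergence theorem, the spectral theory of the linearized operators, and long-time Strichartz estimates. Our contribution is a much shorter argument for $H^1_x$ data. To our knowledge, Theorem \ref{main} is also new for general data when $d\ge16$.

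\subsection{Outline of the proof}
Apart from classical facts, we quote one result.

\begin{thm}[Compactness at the minimal mass, \cite{tvz,d15}]\label{T:compact}
Let $u$ be a solution on $[0,\infty)$ of mass $M(Q)$ which does not scatter forward, and let $t_n\to\infty$. Along a subsequence,
\[
u(t_n,x)=e^{i\theta_n}e^{i\xi_n\cdot x}\lambda_n^{-\frac d2}f_n\Bigl(\frac{x-x_n}{\lambda_n}\Bigr),
\]
where $\theta_n\in\R$, $\lambda_n>0$, $x_n,\xi_n\in\R^d$, and $f_n$ converges in $L^2_x$.
\end{thm}

This is \cite[Proposition 2.1]{tvz}. That proposition applies because the $L^q_{t,x}$ norm of $u$ is infinite on $[t_n,\infty)$ and tends to infinity on $[0,t_n]$, and because the least mass of a non-scattering solution is $M(Q)$ by \cite{d15}. The same compactness is the starting point of \cite{klvz,lz}. For nonradial data, \cite{lz} had to assume the scattering theorem below $M(Q)$, which was then open.

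As in those papers, the aim is to prove $E(u)=0$ by a truncated virial identity. Compactness in $L^2_x$ does not control the error terms, since distant waves of very high frequency can carry energy and almost no mass. The whole difficulty is to exclude such waves.

We truncate the virial identity on $[0,T]$ at a radius proportional to $T$. An inequality of Banica \cite{banica} makes this possible. After a Galilean boost, it also gives
\begin{equation}\label{cone}
\lim_{t\to\infty}\|u(t)\|_{L^2(|x|>t)}=0.
\end{equation}
It is therefore enough to localize the energy in a cone, whereas \cite{lz} localizes it in a cylinder.

\begin{thm}[Energy localization in a cone]\label{T:loc}
Let $u$ be an $H^1_x$ solution on $[0,\infty)$ with $M(u)\le M(Q)$ which satisfies \eqref{cone}. Then, with $K=4\sqrt d$,
\[
e(t):=\int_{|x|>Kt}\bigl(|\nabla u(t,x)|^2+|u(t,x)|^q\bigr)\,dx\longrightarrow0\qquad\text{as }t\to\infty.
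\]
\end{thm}

There are two steps. First, the exterior kinetic energy is bounded. This follows by applying $E\ge0$ to a truncation of $u(t)$, and replaces the modulation analysis of \cite[Section 3]{lz}.

\begin{prop}[Weak localization]\label{P:weak}
There is $\eta_0=\eta_0(d)>0$ with the following property. If $f\in H^1_x$, $M(f)\le M(Q)$, $R\ge1$ and $\eta:=\|f\|_{L^2(|x|>R)}\le\eta_0$, then
\[
\int_{|x|>2R}|\nabla f|^2\,dx\lsm E(f)+1,\qquad
\int_{|x|>2R}|f|^q\,dx\lsm\eta^{\frac4d}\bigl(E(f)+1\bigr).
\]
\end{prop}

Thus, for small $\delta$, the vector $(u,\delta\nabla u)$ has small mass outside a cone. The pseudo-conformal transformation turns this region into a fixed exterior domain, which contains half-spaces $H_a=\{x_1>a\}$. The second step says that, in a half-space with small mass, weak convergence improves to strong convergence.

\begin{prop}[Small mass in a half-space]\label{P:half}
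There is $\eps_0=\eps_0(d)>0$ with the following property. Let $0<s_0\le1$, and let $W\in X_{\rm loc}((0,s_0])$ take values in $\C^{d+1}$ and satisfy
\begin{equation}\label{ineq}
|(i\partial_t+\Delta)W|\le5|W|^{1+\frac4d},\qquad
\sup_{0<t\le s_0}\|W(t)\|_{L^2(H_0)}\le\eps_0.
\end{equation}
If $W(t)\rightharpoonup0$ weakly in $L^2(H_0)$ as $t\to0$, then $\|W(t)\|_{L^2(H_2)}\to0$.
\end{prop}

To prove it, we follow incoming waves into the past and outgoing waves into the future. This idea goes back to Enss \cite{enss} and is central to \cite{ktv,klvz,lz,liu}. In a half-space the two kinds of waves are distinguished just by the sign of $\xi_1$, as in the Carleman estimates of Ionescu and Kenig \cite{ik}. The interior enters only through the commutator with a cutoff, a device also used in \cite{lz,liu}. The nonlinearity is then handled by an induction on scales. The closest relative of Proposition \ref{P:half} is the exterior estimate of \cite{zhang}, which also uses a two-sided Duhamel formula on nested regions. That estimate relies on a weighted bound for the kinetic energy, while our $W$ is only in $L^2_x$.

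Section \ref{S:prelim} contains the linear estimate, and Section \ref{S:weak} the consequences of $E\ge0$. In Section \ref{S:red} we reduce Theorem \ref{main} to Proposition \ref{P:half}, which is proved in Section \ref{S:half}.

\section{Preliminaries}\label{S:prelim}

\subsection{Some notation}
Constants in $\lsm$ and $O(\cdot)$ depend only on $d$ and on fixed cutoff functions. We fix $\phi\in C_c^\infty(\R^d)$ with $0\le\phi\le1$, $\phi=1$ for $|x|\le1$ and $\phi=0$ for $|x|\ge2$. We write $L=i\partial_t+\Delta$, acting on distributions, and
\[
\|W\|_{X(J\times\Omega)}=\sup_{t\in J}\|W(t)\|_{L^2(\Omega)}+\|W\|_{L^q(J\times\Omega)}.
\]
The exponent $q'$ dual to $q$ satisfies $(1+\frac4d)q'=q$.

\subsection{Strichartz estimates and virial identities}
The only Strichartz estimate we need is the diagonal one \cite{strichartz,caz}: for $t_0\in J$,
\begin{equation}\label{strichartz}
\Bigl\|e^{i(t-t_0)\Delta}f-i\int_{t_0}^te^{i(t-s)\Delta}G(s)\,ds\Bigr\|_{X(J\times\R^d)}
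\lsm\|f\|_2+\|G\|_{L^{q'}(J\times\R^d)}.
\end{equation}
For an $H^1_x$ solution and a real weight $a\in C_c^\infty(\R^d)$, the usual virial identities read
\begin{align}
\frac d{dt}\int a|u|^2&=2\im\int\bar u\,\nabla a\cdot\nabla u,\label{vir1}\\
\frac d{dt}\im\int\bar u\,\nabla a\cdot\nabla u
&=\int\Bigl(2\re\sum_{j,k}a_{jk}\,\partial_j\bar u\,\partial_ku-\frac{2\Delta a}{d+2}|u|^q-\frac{\Delta^2a}2|u|^2\Bigr).\label{vir2}
\end{align}
Where $a=\frac12|x|^2$, the last integrand is four times the energy density.

\subsection{The in-out decomposition in a half-space}
Let $P^\pm$ be the Fourier projections onto $\{\pm\xi_1>0\}$. They sum to the identity, commute with $e^{it\Delta}$, and are bounded on $L^p(\R^d)$ for $1<p<\infty$ by the theorem of M.~Riesz. Waves in the range of $P^-$ move to the left, so at later times they are smooth in $x_1$ to the right of their source. The next lemma makes this precise.

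\begin{lem}[Kernel estimate]\label{L:kernel}
Let $f\in L^2(\R^d)$ be supported in $\{1\le x_1\le\frac32\}$ and let $k\in\{0,1\}$. Then
\[
\|e^{it\Delta}P^-\partial_1^kf\|_{X([0,4]\times H_2)}+\|e^{it\Delta}P^+\partial_1^kf\|_{X([-4,0]\times H_2)}\lsm\|f\|_2.
\]
\end{lem}

\begin{proof}
Complex conjugation exchanges the two terms, so we treat the first. By density we may take $f\in C_c^\infty(\{1<x_1<\frac32\})$.

Let $g\in C_c^\infty((1,\frac32))$, $x_1>2$ and $t\ge0$. Then
\[
e^{it\partial_1^2}P^-\partial_1^kg(x_1)=\frac1{2\pi}\int_{-\infty}^0(i\xi)^ke^{-it\xi^2}\Bigl(\int e^{i(x_1-y)\xi}g(y)\,dy\Bigr)d\xi.
\]
The inner integral is entire in $\xi$. Since $x_1-y>0$, integration by parts shows that it decays faster than any power of $|\xi|$ in $\{\im\xi\ge0\}$. Also $|e^{-it\xi^2}|\le1$ when $\frac{3\pi}4\le\arg\xi\le\pi$. We may therefore rotate the contour to the ray $\xi=re^{3\pi i/4}$. As $x_1-y\ge x_1/4$, this gives
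\[
|e^{it\partial_1^2}P^-\partial_1^kg(x_1)|\le\|g\|_1\int_0^\infty r^ke^{-\frac{x_1r}{4\sqrt2}}\,dr\lsm\frac{\|g\|_1}{x_1}.
\]
The function $1/x_1$ belongs to $L^2(2,\infty)\cap L^q(2,\infty)$, so the case $d=1$ follows.

For $d\ge2$, write $x=(x_1,x')$ and $\Delta=\partial_1^2+\Delta'$. The preceding bound yields
\[
|e^{it\Delta}P^-\partial_1^kf(x)|\lsm\frac1{x_1}\int_1^{3/2}|e^{it\Delta'}f(y,x')|\,dy.
\]
We have $2<q<2+\frac4{d-1}$. Interpolating between the conservation of the $L^2$ norm and \eqref{strichartz} in dimension $d-1$, we get
\[
\|e^{it\Delta'}f(y,\cdot)\|_{L^\infty_tL^2_{x'}}+\|e^{it\Delta'}f(y,\cdot)\|_{L^q([0,4]\times\R^{d-1})}\lsm\|f(y,\cdot)\|_{L^2_{x'}}.
\]
Minkowski's inequality and Cauchy--Schwarz in $y$ finish the proof.
\end{proof}

Fix a smooth function $\chi(x_1)$ which vanishes for $x_1\le1$ and equals $1$ for $x_1\ge\frac32$. The following estimate is local in space and loses no derivatives.

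\begin{lem}[Strichartz estimate in a half-space]\label{L:half}
Let $J=[t_0,t_1]$ have length at most $4$. Let $W\in C(J;L^2_x)$ satisfy $LW\in L^{q'}(J\times\R^d)$, and put
\[
W_J(t)=e^{i(t-t_0)\Delta}P^-\chi W(t_0)+e^{i(t-t_1)\Delta}P^+\chi W(t_1).
\]
Then
\[
\|W-W_J\|_{X(J\times H_2)}\lsm\|LW\|_{L^{q'}(J\times H_1)}+\|W\|_{L^1_tL^2_x(J\times H_1)}.
\]
\end{lem}

\begin{proof}
We have
\[
G:=L(\chi W)=\chi LW+2\partial_1(\chi'W)-\chi''W\in L^1(J;H^{-1}_x).
\]
Write Duhamel's formula for $P^-\chi W$ from the time $t_0$, and for $P^+\chi W$ from the time $t_1$. Their sum is
\[
\chi W(t)-W_J(t)=-i\int_{t_0}^te^{i(t-s)\Delta}P^-G(s)\,ds+i\int_t^{t_1}e^{i(t-s)\Delta}P^+G(s)\,ds.
\]
On $H_2$ the left side equals $W-W_J$. The contribution of $\chi LW$ is bounded by \eqref{strichartz} and the $L^{q'}$ boundedness of $P^\pm$. The functions $\chi'W(s)$ and $\chi''W(s)$ are supported in $\{1\le x_1\le\frac32\}$. Moreover $t-s\in[0,4]$ in the first integral and $t-s\in[-4,0]$ in the second. By Minkowski's inequality and Lemma \ref{L:kernel}, these terms contribute $O\bigl(\int_J\|W(s)\|_{L^2(H_1)}\,ds\bigr)$.
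\end{proof}

\section{Two consequences of the positivity of the energy}\label{S:weak}

We apply Proposition \ref{P:gn} after changing first the phase of a function and then its modulus.

\begin{lem}[Banica's inequality, \cite{banica}]\label{L:banica}
Let $f\in H^1_x$ with $M(f)\le M(Q)$, and let $\theta$ be a smooth real function with bounded gradient. Then
\[
\Bigl|\im\int\bar f\,\nabla\theta\cdot\nabla f\,dx\Bigr|^2\le2E(f)\int|\nabla\theta|^2|f|^2\,dx.
\]
\end{lem}

\begin{proof}
For all $\mu\in\R$,
\[
0\le E(e^{i\mu\theta}f)=E(f)+\mu\im\int\bar f\,\nabla\theta\cdot\nabla f+\frac{\mu^2}2\int|\nabla\theta|^2|f|^2.
\]
Hence the discriminant of this polynomial is not positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:weak}]
Let $\zeta=1-\phi(\cdot/R)$ and $B=\|\zeta\nabla f\|_2^2+\|f\nabla\zeta\|_2^2$. We first check the familiar weighted inequality (compare \cite{ot})
\begin{equation}\label{wgn}
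\int\zeta^2|f|^q\,dx\lsm\eta^{\frac4d}B.
\end{equation}
If $d\ge3$, the left side is at most $\eta^{4/d}\|\zeta f\|_{2d/(d-2)}^2$, and Sobolev's inequality applies. If $d\le2$, put $g=\zeta|f|^2$, so that $\|\nabla g\|_1\lsm\eta B^{1/2}$. For $d=2$ the left side equals $\|g\|_2^2\lsm\|\nabla g\|_1^2$. For $d=1$ it is at most $\eta^2\|g\|_\infty^2\le\eta^2\|g'\|_1^2$. This proves \eqref{wgn}.

Now let $h=(1-\zeta^2)f$. The Cauchy--Schwarz and Bernoulli inequalities give
\[
|\nabla h|^2\le(1-\zeta^2)|\nabla f|^2+4|f\nabla\zeta|^2,\qquad|h|^q\ge(1-q\zeta^2)|f|^q.
\]
Since $M(h)\le M(Q)$,
\[
0\le2E(h)\le2E(f)-\|\zeta\nabla f\|_2^2+4\|f\nabla\zeta\|_2^2+2\int\zeta^2|f|^q\,dx.
\]
As $\|f\nabla\zeta\|_2\lsm1$, we obtain $B\le2E(f)+C+C\eta^{4/d}B$ from \eqref{wgn}. For small $\eta_0$ this gives $B\lsm E(f)+1$. Both assertions follow, the second by \eqref{wgn} again.
\end{proof}

\section{Reduction of the proof}\label{S:red}

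We deduce Theorem \ref{main} from Theorem \ref{T:loc}, and then Theorem \ref{T:loc} from Proposition \ref{P:half}. Compactness is used only in the next lemma.

\begin{lem}[The mass spreads sublinearly]\label{L:spread}
Let $u$ be as in Theorem \ref{T:compact}. Then
\[
\omega(T):=\sup_{0\le t\le T}\ \inf_{z\in\R^d}\int\min\Bigl\{1,\frac{|x-z|^2}{T^2}\Bigr\}|u(t,x)|^2\,dx\longrightarrow0\qquad\text{as }T\to\infty.
\]
\end{lem}

\begin{proof}
Let $T_n\to\infty$ and $0\le t_n\le T_n$. It suffices to show that the infimum, taken at $(t_n,T_n)$, tends to zero along a subsequence. If $t_n$ is bounded, then $u(t_n)$ has a subsequence converging in $L^2_x$, and we take $z=0$.

Otherwise we may assume that $t_n\to\infty$ and that the conclusion of Theorem \ref{T:compact} holds. By Theorem \ref{T:local} and the symmetries, there is $\tau>0$ such that, for large $n$, the $L^q_{t,x}$ norm of $u$ on $[t_n-\tau\lambda_n^2,t_n]$ is at most $1$. Its norm on $[0,t_n]$ tends to infinity, so $\tau\lambda_n^2<t_n\le T_n$ for large $n$. Thus $\lambda_n/T_n\to0$. For $z=x_n$ the integral equals $\int\min\{1,\lambda_n^2|y|^2/T_n^2\}|f_n|^2\,dy$, which tends to zero because $f_n$ converges in $L^2_x$.
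\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After the boost \eqref{galilean} with $\xi=-P(u)/M(u)$, we may assume $P(u)=0$. By Proposition \ref{P:gn} and uniqueness, it suffices to prove $E(u)=0$.

For real $\psi\in C_c^\infty(\R^d)$ define
\[
A_T^\psi(t)=\im\int\bar u(t,x)\,(\nabla\psi)(x/T)\cdot\nabla u(t,x)\,dx.
\]
Since $P(u)=0$, this is unchanged if we subtract the constant vector $(\nabla\psi)(z/T)$ from $(\nabla\psi)(x/T)$. The difference is a gradient, of size $O(\min\{1,|x-z|/T\})$. Applying Lemma \ref{L:banica} and optimizing in $z$, we find
\begin{equation}\label{current}
\sup_{0\le t\le T}|A_T^\psi(t)|^2\lsm E(u)\,\omega(T)\longrightarrow0\qquad\text{as }T\to\infty.
\end{equation}

First take $\psi(x)=\phi(2x)$. By \eqref{vir1} and \eqref{current},
\[
\int\psi(x/T)|u(T)|^2\,dx=\int\psi(x/T)|u_0|^2\,dx+\frac2T\int_0^TA_T^\psi(t)\,dt\longrightarrow M(u).
\]
This proves \eqref{cone}, so Theorem \ref{T:loc} applies.

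Next take $\psi(x)=\frac12|x|^2\phi(x/K)$, and use \eqref{vir2} with $a=T^2\psi(\cdot/T)$. This weight equals $\frac12|x|^2$ for $|x|\le KT$, its second derivatives are $O(1)$, and $\Delta^2a=O(T^{-2})$. Hence
\[
T\frac d{dt}A_T^\psi(t)=4E(u)+O\bigl(e(t)+T^{-2}\bigr),\qquad0\le t\le T.
\]
Averaging over $[0,T]$ gives
\[
4E(u)=A_T^\psi(T)-A_T^\psi(0)+O\Bigl(\frac1T\int_0^Te(t)\,dt+T^{-2}\Bigr).
\]
The function $e$ is locally bounded and tends to zero. Letting $T\to\infty$ and using \eqref{current}, we conclude that $E(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:loc}]
Apply Proposition \ref{P:weak} with $f=u(t)$ and $R=t$. By \eqref{cone}, the integral $\int_{|x|>2t}|u|^q\,dx$ tends to zero, and $\|\nabla u(t)\|_{L^2(|x|>2t)}$ is bounded for large $t$. We can therefore fix $\delta>0$ and $s_0\in(0,1]$ such that $v=(u,\delta\nabla u)$ satisfies
\[
\|v(t)\|_{L^2(|x|>2t)}\le\eps_0\qquad\text{for }t\ge1/s_0.
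\]
We have $v\in X_{\rm loc}([0,\infty))$ by Theorem \ref{T:local}. By \eqref{nls} and the chain rule,
\[
|Lv|\le(1+\tfrac4d)|u|^{\frac4d}|v|\le5|v|^{1+\frac4d}.
\]

Consider the pseudo-conformal transformation
\[
(\mathcal Cv)(s,y)=s^{-\frac d2}e^{\frac{i|y|^2}{4s}}\,\bar v\Bigl(\frac1s,\frac ys\Bigr),\qquad s>0.
\]
It preserves $X_{\rm loc}((0,\infty))$ and satisfies $L\mathcal Cv=s^{-2}\mathcal CLv$. Thus $W=\mathcal Cv$ also obeys $|LW|\le5|W|^{1+4/d}$. Furthermore,
\begin{equation}\label{norms}
\|W(s)\|_{L^2(|y|>r)}=\|v(1/s)\|_{L^2(|x|>r/s)}\qquad\text{for all }r>0.
\end{equation}
In particular $\|W(s)\|_{L^2(|y|>2)}\le\eps_0$ for $0<s\le s_0$.

Put $U=\mathcal Cu$. Differentiating the definition of $U$ gives
\[
W=\Bigl(U,\ \frac\delta{2i}\,(yU+2is\nabla U)\Bigr).
\]
By \eqref{cone}, $U(s)\to0$ in $L^2(|y|>1)$ as $s\to0$. Hence $W(s)\to0$ in the sense of distributions on $\{|y|>2\}$. Being bounded in $L^2(|y|>2)$, it tends to zero weakly in that space.

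After a translation and an orthogonal change of variables, Proposition \ref{P:half} now applies in each of the $2d$ half-spaces $\{\pm y_j>2\}$. It gives $W(s)\to0$ in $L^2(\pm y_j>4)$. These smaller half-spaces cover $\{|y|>K\}$. By \eqref{norms}, $\|\nabla u(t)\|_{L^2(|x|>Kt)}\to0$.
\end{proof}

\section{Proof of Proposition \ref{P:half}}\label{S:half}

\texttt{Step 1}: We show that $W\in L^q((0,s_0]\times H_1)$.

Let $a>0$, and let $J\subset(0,s_0]$ be a compact interval with $|J|\le4a^2$. We claim that
\begin{equation}\label{scale}
\|W\|_{L^q(J\times H_{2a})}\lsm\eps_0+\|W\|_{L^q(J\times H_a)}^{1+\frac4d}.
\end{equation}
Both conditions in \eqref{ineq} are invariant under the scaling \eqref{scaling}, which reduces the claim to $a=1$ and $|J|\le4$. In that case it follows from Lemma \ref{L:half}, applied to each component. Indeed, $\|W_J\|_{L^q_{t,x}}\lsm\eps_0$ by \eqref{strichartz}, and \eqref{ineq} gives
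\[
\|W\|_{L^1_tL^2_x(J\times H_1)}\le4\eps_0,\qquad
\|LW\|_{L^{q'}(J\times H_1)}\le5\|W\|_{L^q(J\times H_1)}^{1+\frac4d}.
\]

Fix a compact interval $I\subset(0,s_0]$ and define
\[
Y(a)=\sup\bigl\{\|W\|_{L^q(J\times H_a)}:\ J\subset I\text{ an interval},\ |J|\le a^2\bigr\}.
\]
An interval of length at most $4a^2$ is a union of four intervals of length at most $a^2$. So \eqref{scale} implies
\[
Y(2a)\le C\eps_0+CY(a)^{1+\frac4d},
\]
where $C$ depends only on $d$. Choose $\eps_0$ so small that $(2C\eps_0)^{1+4/d}\le\eps_0$. Then $Y(a)\le2C\eps_0$ implies $Y(2a)\le2C\eps_0$. Since $W\in L^q(I\times\R^d)$, we have $Y(a)\to0$ as $a\to0$. Starting from $a=2^{-n}$ with $n$ large and doubling $n$ times, we reach $Y(1)\le2C\eps_0$. As $|I|\le1$, this says that $\|W\|_{L^q(I\times H_1)}\le2C\eps_0$. The bound does not depend on $I$, and Step 1 follows.

\medskip
\texttt{Step 2}: We prove the strong convergence.

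For $0<t_1\le s_0$ put
\[
\rho(t_1)=\|W\|_{L^q((0,t_1]\times H_1)}^{1+\frac4d}+t_1\eps_0.
\]
By Step 1, $\rho(t_1)\to0$ as $t_1\to0$. Fix $t_1$ and let $g=e^{-it_1\Delta}P^+\chi W(t_1)$. For $0<t_0<t\le t_1$, Lemma \ref{L:half} gives
\[
\bigl\|W(t)-e^{it\Delta}g-e^{i(t-t_0)\Delta}P^-\chi W(t_0)\bigr\|_{L^2(H_2)}\lsm\rho(t_1).
\]
Let $t_0\to0$. Then $\chi W(t_0)\rightharpoonup0$ in $L^2(\R^d)$. Since the free group is strongly continuous, the third term also tends weakly to zero. By weak lower semicontinuity of the norm,
\begin{equation}\label{last}
\|W(t)-e^{it\Delta}g\|_{L^2(H_2)}\lsm\rho(t_1),\qquad0<t\le t_1.
\end{equation}
Now let $t\to0$. We have $e^{it\Delta}g\to g$ strongly and $W(t)\rightharpoonup0$ weakly in $L^2(H_2)$, so \eqref{last} yields $\|g\|_{L^2(H_2)}\lsm\rho(t_1)$. Inserting this in \eqref{last}, we obtain
\[
\limsup_{t\to0}\|W(t)\|_{L^2(H_2)}\lsm\rho(t_1).
\]
Letting $t_1\to0$ proves Proposition \ref{P:half}, and with it Theorem \ref{main}.\qed

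\end{document}
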